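\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sharp area bounds for convex boundaries]{Sharp area bounds for convex boundaries under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A convex body contained in a Euclidean ball has no more surface area than the ball. By means of the gradient exponential map, Deng and Kapovitch \cite{DK} extended this classical fact to Alexandrov spaces. For smooth manifolds their result reads as follows.

\begin{theorem}
Let $(M^n,g)$ be compact and connected, with sectional curvature at least $\kappa\in\{-1,0,1\}$ and with convex boundary $\Sigma$. Suppose that $M=\overline{B}_R(p)$, where $R\le\pi/2$ if $\kappa=1$. Then
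\[
|\Sigma|\le|\mathbb{S}^{n-1}|\sn^{n-1}R .
\]
\end{theorem}

Here $\sn r$ stands for $\sinh r$, $r$ or $\sin r$ according to the value of $\kappa$, so the right hand side is the area of the sphere of radius $R$ in the model space. We also write $\tn=\sn/\sn'$. Convexity means $\Pi\ge0$, where $\Pi(X,Y)=\langle D_X\nu,Y\rangle$ and $\nu$ is the outer unit normal. The case $\kappa=1$, $R=\pi/2$ is Petrunin's solution \cite{P} of a problem of Lytchak.

Both proofs use a $1$-Lipschitz map from the model space to $M$, and this map comes from triangle comparison. Deng and Kapovitch ask what remains true for Ricci curvature. Recall that the radius of $X$ is $\inf_x\sup_y d(x,y)$.

\begin{question}
\label{q1}(\cite[Section 1.1]{DK}) Let $X$ be a noncollapsed $RCD(K,n)$ space of radius $R$. Is the measure of $\partial X$ bounded in terms of $K$, $n$ and $R$? Does the model ball of radius $R$ give the sharp bound, and when does equality hold?
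\end{question}

\begin{question}
\label{q2}(\cite[Section 1.1]{DK}) Can a noncollapsed $RCD(n-1,n)$ space with nonempty boundary have radius greater than $\pi/2$?
\end{question}

The basic examples of such spaces are manifolds with $Ric\ge K$ and convex boundary, see \cite{H}. In the direction of Question \ref{q1} there is the following estimate of Bru\`e, Naber and Semola \cite[Theorem 1.4]{BNS}, in which the constant is not explicit.

\begin{theorem}
Let $X$ be a noncollapsed $RCD(K,n)$ space with $\mathcal{H}^n(B_1(p))>v>0$. Then $\mathcal{H}^{n-1}(\partial X\cap B_r(x))\le C(K,n,v)r^{n-1}$ for all $x\in\partial X\cap B_1(p)$ and $0<r<1$.
\end{theorem}

A sharp inequality for convex boundaries need not survive the passage from sectional to Ricci curvature. For example, if $\Pi\ge1$, the first nonzero Steklov eigenvalue is at least $1$ when the sectional curvature is nonnegative \cite{XX}, but this fails under $Ric\ge0$ \cite{SWW,GH}. Under the hypotheses $Ric\ge0$ and $\Pi\ge1$, Wang \cite{W} conjectured that $|\Sigma|\le|\mathbb{S}^{n-1}|$ and proved it for $n=3$. Yan and Zhu \cite{YZ} showed that these hypotheses force a complete manifold to be compact.

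We prove that the sharp bound of Question \ref{q1} does hold for smooth manifolds, in every dimension, when the center is not too close to the boundary. From now on $(M^n,g)$, $n\ge3$, is a complete connected Riemannian manifold with smooth nonempty boundary $\Sigma$.

\begin{theorem}
\label{main}Suppose $Ric\ge(n-1)\kappa$ and $\Pi\ge0$. Let $p\in M$ and $R>0$, and put $d_0=d(p,\Sigma)$. Assume that
\begin{equation}
\begin{array}{ll}
\tn R\le3\tn d_0 & \text{if }\kappa\le0,\\[2pt]
d_0\le R<\pi/2\ \text{ and }\ \tan R\le2\tan d_0 & \text{if }\kappa=1.
\end{array}
\label{fat}
\end{equation}
Then
\begin{equation}
|\Sigma\cap\overline{B}_R(p)|\le|\mathbb{S}^{n-1}|\sn^{n-1}R.
\label{bound}
\end{equation}
Equality holds if and only if $M$ is isometric to the closed model ball of radius $R$, with $p$ as its center.
\end{theorem}

For $\kappa=0$ the condition is $d_0\ge R/3$. For $\kappa=-1$ it holds for all $R$ as soon as $d_0\ge\frac12\log2$. When $\kappa=0$ the condition on the center can be traded for an amount of strict convexity which tends to zero as the dimension grows.

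\begin{theorem}
\label{strict}Suppose $Ric\ge0$ and $\Pi\ge2/(R\sqrt{n-1})$. Then for every $p\in M$
\[
|\Sigma\cap\overline{B}_R(p)|\le|\mathbb{S}^{n-1}|R^{n-1}.
\]
For an interior point $p$, equality holds if and only if $M$ is the closed Euclidean ball of radius $R$ centered at $p$.
\end{theorem}

Taking $R=1$ gives a case of Wang's conjecture.

\begin{corollary}
If $n\ge5$, $Ric\ge0$, $\Pi\ge1$ and $M$ has radius at most $1$, then $|\Sigma|\le|\mathbb{S}^{n-1}|$.
\end{corollary}

Some restriction is necessary in Question \ref{q1}. An elementary example shows that the model ball does not always give an upper bound when $K>0$. The same example answers Question \ref{q2} affirmatively.

\begin{theorem}
\label{ex}For every $n\ge4$ there is a compact $(M^n,g)$ with $Ric=(n-1)g$ and totally geodesic boundary whose radius $R$ lies in $(\pi/2,\pi)$ and for which $|\Sigma|>|\mathbb{S}^{n-1}|\sin^{n-1}R$.
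\end{theorem}

These results do not settle Question \ref{q1} completely. We do not know whether the hypotheses on $d_0$ and on strict convexity can both be dropped. We also do not treat nonsmooth spaces or the endpoint $\kappa=1$, $R=\pi/2$.

In Section 2 we restrict the distance from $p$ to $\Sigma$ and show that it is a supersolution of a quasilinear equation in divergence form. This takes the place of the Lipschitz map. In Section 3 we return to $M$, combine the resulting integral inequality with Bishop's comparison theorem, and prove Theorems \ref{main}, \ref{strict} and \ref{ex}.

\section{Analysis on $\Sigma$}

Throughout this section $m=n-1$, $Ric\ge m\kappa$, $\Pi\ge\lambda$ for a constant $\lambda\ge0$, and $p$ is an interior point. We write $D$ for the connection of $M$, and $\nabla$, $\dv$ for the operators of $\Sigma$. Let $f$ be the restriction of $d(p,\cdot)$ to $\Sigma$, the distance being measured in $M$. Set
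\[
c=\sqrt{1-|\nabla f|^2},\qquad\Sigma_R=\{f\le R\}=\Sigma\cap\overline{B}_R(p),
\]
where $R<\pi/2$ if $\kappa=1$. Our goal is the following inequality.

\begin{proposition}
\label{key}The function $c$ is bounded below by a positive constant almost everywhere on $\Sigma_R$. If $\eta\in C^1((0,R])$, $\eta\ge0$ and $\eta(R)=0$, then
\begin{equation}
\int_{\Sigma_R}\left[-\eta'(f)\Big(\frac1c-c\Big)-\frac{m\,\eta(f)}{\tn f}\,c+\lambda\eta(f)\Big(m-1+\frac1{c^2}\Big)\right]\frac{d\sigma}{\sn^mf}\le0.
\label{int}
\end{equation}
\end{proposition}

We regard $M$ as a domain in a slightly larger Riemannian manifold. No curvature condition is needed outside $M$. The first lemma is a form of the well known fact that $\Pi\ge0$ implies local convexity \cite{B}.

\begin{lemma}
\label{geo}A geodesic from $p$ is transversal to $\Sigma$ at the first point where it meets $\Sigma$. Every shortest path from $p$ is a geodesic, and it can meet $\Sigma$ only at its endpoint.
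\end{lemma}

Let $\rho$ be the signed distance to $\Sigma$, positive inside $M$. On $\Sigma$ we have $D^2\rho\le0$, hence locally $D^2\rho\le C\rho\,g$ in $M$. Suppose that a unit speed geodesic $\gamma$ from $p$ first meets $\Sigma$ at time $t_0$. Just before $t_0$ the function $h=\rho\circ\gamma$ is positive and satisfies $h''\le Ch$. If $h'(t_0)=0$, Gronwall's inequality would force $h$ to vanish there. Thus $h'(t_0)<0$.

Now let $\gamma$ be a unit speed shortest path from $p$. It is a geodesic until it first meets $\Sigma$, say at time $t_0$, and its velocity $v$ at that time points strictly outward. Suppose $\gamma$ continues beyond $t_0$. Choose coordinates centered at $\gamma(t_0)$ in which $M$ is a half space and $g$ is Euclidean at the origin. Then $\gamma(t_0-\varepsilon)=-\varepsilon v+o(\varepsilon)$, while $\gamma(t_0+\varepsilon)$ lies in the half space and has norm at most $\varepsilon+o(\varepsilon)$. Since $v$ is not in the half space, the segment joining these two points has length less than $2\varepsilon$ for small $\varepsilon$. This contradiction proves Lemma \ref{geo}.

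Next we adapt Calabi's support functions \cite{C} to boundary points.

\begin{lemma}
\label{supp}Let $\gamma:[0,\ell]\to M$ be a unit speed shortest path from $p$ to $y\in\Sigma$, with $\ell<\pi/2$ if $\kappa=1$. For each $\varepsilon\in(0,\ell)$ there is a smooth function $u_\varepsilon$ near $y$ such that $|Du_\varepsilon|=1$, $u_\varepsilon\ge d(p,\cdot)$ on $M$ near $y$, and
\[
u_\varepsilon(y)=\ell,\qquad Du_\varepsilon(y)=\gamma'(\ell),\qquad\Delta_Mu_\varepsilon(y)\le\frac{m}{\tn(\ell-\varepsilon)}.
\]
\end{lemma}

By transversality, $\rho$ is strictly decreasing along the final part of any curve that is $C^1$ close to $\gamma$. Such a curve therefore stays in $M$ if its endpoint is in $M$. In particular small variations of $\gamma$ with fixed endpoints stay in $M$, so the index form of $\gamma$ is nonnegative. It follows that $y$ is not conjugate to $q=\gamma(\varepsilon)$ along $\gamma$. Using the local inverse of $\exp_q$ determined by $\gamma$, we put
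\[
u_\varepsilon(x)=\varepsilon+|\exp_q^{-1}x|.
\]
For $x\in M$ near $y$ the corresponding geodesic from $q$ to $x$ lies in $M$, so $u_\varepsilon(x)\ge d(p,x)$. The other assertions follow from the Gauss lemma and the Laplacian comparison along $\gamma|_{[\varepsilon,\ell]}$. This proves Lemma \ref{supp}.

Ricci curvature controls the full trace of $D^2u_\varepsilon$, but not its trace over $T\Sigma$. The point of the next lemma is that the eikonal equation expresses the missing normal entry through tangential ones. For a function $\phi$ on $\Sigma$ with $|\nabla\phi|<1$ let
\[
\mathcal{M}\phi=\dv\frac{\nabla\phi}{\sqrt{1-|\nabla\phi|^2}}
=\frac{1}{\sqrt{1-|\nabla\phi|^2}}\left(\Delta_\Sigma\phi+\frac{\nabla^2\phi(\nabla\phi,\nabla\phi)}{1-|\nabla\phi|^2}\right).
\]
This is the mean curvature operator for spacelike graphs in the Lorentzian product $\Sigma\times\mathbb{R}$. It is nondecreasing in $\nabla^2\phi$.

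\begin{lemma}
\label{id}Suppose $u$ is smooth near a point of $\Sigma$, $|Du|=1$ and $u_\nu>0$. Let $\phi=u|_\Sigma$ and $H=\operatorname{tr}\Pi$. Then
\[
\mathcal{M}\phi=\frac{\Delta_Mu}{u_\nu}-H-\frac{\Pi(\nabla\phi,\nabla\phi)}{u_\nu^2}.
\]
\end{lemma}

Indeed, $u_\nu^2=1-|\nabla\phi|^2$ and $u_\nu\nu=Du-\nabla\phi$. Since $D^2u(Du,\cdot)=0$, we get
\[
D^2u(\nu,\nu)=u_\nu^{-2}D^2u(\nabla\phi,\nabla\phi).
\]
On vectors tangent to $\Sigma$ we have $D^2u=\nabla^2\phi+u_\nu\Pi$. Hence
\[
\Delta_Mu=\Delta_\Sigma\phi+u_\nu H+\frac{\nabla^2\phi(\nabla\phi,\nabla\phi)}{u_\nu^2}+\frac{\Pi(\nabla\phi,\nabla\phi)}{u_\nu},
\]
and the lemma follows on dividing by $u_\nu$.

We can now prove Proposition \ref{key}. Fix $R'>R$, with $R'<\pi/2$ if $\kappa=1$, and let $\Omega=\{f<R'\}\subset\Sigma$. The sectional curvature is bounded on the compact set $\overline{B}_{R'}(p)$, and $f\ge d(p,\Sigma)>0$. By Hessian comparison, the functions $u_{\ell/2}$ of Lemma \ref{supp} satisfy $D^2u_{\ell/2}(y)\le Cg$ with $C$ independent of $y\in\Omega$. So at every point of $\Omega$ the Lipschitz function $f$ has a smooth upper support function with Hessian at most $C$. Consequently $f$ is locally semiconcave in $\Omega$, and by Alexandrov's theorem \cite[Section 6.4]{EG} it is twice differentiable almost everywhere.

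Let $y$ be such a point and $\gamma$ a shortest path from $p$ to $y$. The function $\phi_\varepsilon=u_\varepsilon|_\Sigma$ touches $f$ from above at $y$. Thus $\nabla f=\nabla\phi_\varepsilon$ and $\nabla^2f\le\nabla^2\phi_\varepsilon$ at $y$. In particular
\begin{equation}
c(y)=\langle\gamma'(\ell),\nu\rangle.
\label{angle}
\end{equation}
The shortest paths from $p$ to $\overline\Omega$ form a compact family, so Lemma \ref{geo} gives $c\ge c_0>0$ almost everywhere on $\Omega$. We apply Lemma \ref{id} to $u_\varepsilon$ and let $\varepsilon\to0$. As $\Pi\ge\lambda$, we obtain
\begin{equation}
\mathcal{M}f\le\frac{m}{c\tn f}-\lambda\Big(m-1+\frac1{c^2}\Big)\quad\text{almost everywhere on }\Omega.
\label{ae}
\end{equation}

We claim that for every Lipschitz function $\zeta\ge0$ with compact support in $\Omega$
\begin{equation}
-\int_\Omega\frac{\langle\nabla\zeta,\nabla f\rangle}{c}\,d\sigma\le\int_\Omega\zeta\left[\frac{m}{c\tn f}-\lambda\Big(m-1+\frac1{c^2}\Big)\right]d\sigma.
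\label{weak}
\end{equation}
By a partition of unity we may assume that $\zeta$ is supported in a chart. Let $f_\delta$ be the mollification of $f$ in this chart. On the support of $\zeta$ and for small $\delta$, we have $1-|\nabla f_\delta|^2\ge c_0^2/2$, and the Hessians of $f_\delta$ are uniformly bounded above. Hence $\mathcal{M}f_\delta$ is uniformly bounded above. The first and second derivatives of $f_\delta$ converge almost everywhere to those of $f$. By dominated convergence and Fatou's lemma,
\[
-\int_\Omega\frac{\langle\nabla\zeta,\nabla f\rangle}{c}\,d\sigma=\lim_{\delta\to0}\int_\Omega\zeta\,\mathcal{M}f_\delta\,d\sigma\le\int_\Omega\zeta\,\mathcal{M}f\,d\sigma,
\]
and (\ref{weak}) follows from (\ref{ae}).

Finally take $\zeta=\eta(f)\sn^{-m}f$ on $\Sigma_R$ and $\zeta=0$ elsewhere. Almost everywhere on $\{f=R\}$ we have $\nabla f=0$ and $c=1$. Thus almost everywhere on $\Sigma_R$
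\[
-\frac{\langle\nabla\zeta,\nabla f\rangle}{c}=\frac1{\sn^mf}\Big(-\eta'(f)+\frac{m\,\eta(f)}{\tn f}\Big)\Big(\frac1c-c\Big).
\]
The term containing $m\eta(f)/(c\tn f)$ occurs on both sides of (\ref{weak}). Cancelling it leaves (\ref{int}), and Proposition \ref{key} is proved.

\begin{remark}
If $M$ is a Euclidean half space and $p$ is at height $d_0$ above the origin, then $\nabla f/c=y/d_0$ and $cf=d_0$. So equality holds in (\ref{ae}), with $\kappa=\lambda=0$.
\end{remark}

\section{Back to $M$}

We keep the notation of Section 2. Our second tool is the observation that the total solid angle under which $\Sigma_R$ is seen from $p$ is at most $|\mathbb{S}^m|$.

Let $U$ be the set of unit vectors $v\in T_pM$ whose geodesic $\gamma_v$ reaches $\Sigma$, and let $\ell(v)$ be the first time at which it does. By Lemma \ref{geo}, $U$ is open, and both $\ell$ and $\Phi(v)=\gamma_v(\ell(v))$ are smooth. Let $U_R$ consist of those $v\in U$ for which $\ell(v)\le R$ and $\gamma_v$ minimizes up to time $\ell(v)$. Then $U_R$ is compact and $\Phi(U_R)=\Sigma_R$.

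Write the volume form in polar coordinates at $p$ as $J(t,v)\,dt\,dv$. Bishop's theorem \cite[Section III.4]{Ch} states that $J(t,v)\le\sn^mt$ as long as $\gamma_v$ has no earlier conjugate point. If equality holds, then on $[0,t]$ the normal Jacobi fields vanishing at $p$ are $\sn$ times parallel fields.

The orthogonal projection of $T_{\Phi(v)}\Sigma$ onto the hyperplane normal to $\gamma_v'$ has Jacobian $\langle\gamma_v',\nu\rangle$. Hence the Jacobian of $\Phi$ at $v\in U_R$ is $J(\ell(v),v)/\langle\gamma_v',\nu\rangle$. The area formula and (\ref{angle}) now give

\begin{proposition}
\label{flux}We have
\[
\int_{\Sigma_R}\frac{c}{\sn^mf}\,d\sigma\le\int_{U_R}\frac{J(\ell(v),v)}{\sn^m\ell(v)}\,dv\le|\mathbb{S}^m|.
\]
\end{proposition}

Proposition \ref{flux} bounds an integral of $c$, and Proposition \ref{key} bounds an integral of $1/c$. We add the two and look for a pointwise lower bound on the integrand. This way of combining integral inequalities in lengths and angles is in the spirit of the linear programming method of Kloeckner and Kuperberg \cite{KK}. For $0<r\le R$ and $0<c\le1$ put
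\begin{gather*}
z=z(r)=\Big(\frac{\sn r}{\sn R}\Big)^m,\\
G(r,c)=-\eta'(r)\Big(\frac1c-c\Big)+\Big(1-\frac{m\,\eta(r)}{\tn r}\Big)c+\lambda\eta(r)\Big(m-1+\frac1{c^2}\Big).
\end{gather*}

\begin{lemma}
\label{crit}Let $\eta$ be as in Proposition \ref{key} and $d_0=d(p,\Sigma)$. Suppose that $G(r,c)\ge z(r)$ for $d_0\le r\le R$ and $0<c\le1$, and that equality occurs for only finitely many values of $r$. Then (\ref{bound}) holds, with equality only if $M$ is the closed model ball of radius $R$ centered at $p$.
\end{lemma}

By Propositions \ref{key} and \ref{flux},
\begin{equation}
\frac{|\Sigma_R|}{\sn^mR}=\int_{\Sigma_R}\frac{z(f)}{\sn^mf}\,d\sigma\le\int_{\Sigma_R}\frac{G(f,c)}{\sn^mf}\,d\sigma\le\int_{\Sigma_R}\frac{c}{\sn^mf}\,d\sigma\le|\mathbb{S}^m|.
\label{chain}
\end{equation}
Suppose equality holds. The compact set $U_R$ has full measure, so it is the whole unit sphere, and $J(\ell(v),v)=\sn^m\ell(v)$ for all $v$. In particular $\Phi$ is a local diffeomorphism. Since $G(f,c)=z(f)$ almost everywhere on $\Sigma_R$, the continuous function $\ell=f\circ\Phi$ takes only finitely many values off a null set. It is therefore a constant $\ell_0$.

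By the equality case of Bishop's theorem, $\exp_p$ pulls $g$ back to the model metric on the closed ball of radius $\ell_0$. It maps this ball onto $M$ by Lemma \ref{geo}. It is injective on the open ball because every $\gamma_v$ minimizes up to time $\ell_0$. It is injective on the boundary sphere because, by the Gauss lemma, every $\gamma_v$ arrives at $\Sigma$ with velocity $\nu$. So $M$ is the model ball of radius $\ell_0$, and comparing areas gives $\ell_0=R$. This proves Lemma \ref{crit}.

The model ball clearly gives equality in (\ref{bound}). To prove Theorems \ref{main} and \ref{strict} it remains to choose $\eta$. Let
\[
L=L(r)=\frac{\tn R}{\tn r}\ge1,
\]
and note that $z'=mz/\tn r$.

\medskip
\textbf{Case 1}. Theorem \ref{main} with $\kappa\le0$.

Here $1\le L\le3$ on $[d_0,R]$. We take $\lambda=0$ and $\eta=\frac{\tn R}{4m}(1-z^2)$. Then
\[
G=\frac{A}{c}+Bc,\qquad A=\frac{Lz^2}{2},\qquad B=1-\frac{L(1+z^2)}{4}.
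\]
Since $\sn'$ is nondecreasing, $L\le\sn R/\sn r$, and hence $Lz\le1$. Therefore
\[
\frac{4AB}{z^2}=\frac{4L-L^2-L^2z^2}{2}\ge1+\frac{(L-1)(3-L)}{2}\ge1.
\]
It follows that $B>0$ and $G\ge2\sqrt{AB}\ge z$. Equality requires $L=1$ or $L=3$, so Lemma \ref{crit} applies.

\medskip
\textbf{Case 2}. Theorem \ref{main} with $\kappa=1$.

Now $1\le L\le2$ on $[d_0,R]$. We take $\lambda=0$ and $\eta=\frac{\tan R}{2m}(1-z)$. As $1/c-c\ge0$,
\begin{align*}
G&=\frac{Lz}{2}\Big(\frac1c-c\Big)+zc+(1-z)\Big(1-\frac L2\Big)c\\
&\ge\frac z2\Big(\frac1c+c\Big)+(1-z)\Big(1-\frac L2\Big)c\ \ge\ z.
\end{align*}
Equality requires $z=1$ or $L=2$. This completes the proof of Theorem \ref{main}.

\medskip
\textbf{Case 3}. Theorem \ref{strict}.

First let $p$ be an interior point. After scaling, $R=1$ and $z=r^m$. We take
\[
\lambda=\frac2{\sqrt m},\qquad\eta=\frac{r^3(1-z)}{2m}.
\]
At $r=1$ we have $G=\frac12(c+1/c)\ge1$. We shall show that $G>z$ for $0<r<1$. A direct computation gives
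\begin{equation}
G-z=z\left[\frac{r^2}{2c}+\Big(1-\frac{r^2}{2}\Big)c-1\right]+\frac{r(1-z)}{2m}\,E,
\label{split}
\end{equation}
where, with $s=1-r^2$,
\[
E=\frac{\lambda r^2}{c^2}-\frac{3r}{c}+\frac{m(1+s)c}{r}+3rc+\lambda(m-1)r^2.
\]
The bracket in (\ref{split}) is at least $\sqrt{1-s^2}-1\ge-s^2$. Since $m\ge2$, Bernoulli's inequality gives
\[
\frac{1-z}{z}=\Big(1+\frac{s}{r^2}\Big)^{m/2}-1\ge\frac{ms}{2r^2}.
\]
Hence $zs^2\le2r^2s(1-z)/m$, and it suffices to prove that $E>4rs$.

Put $\tau=\sqrt m\,c/r$ and $w=s+3r^2/m$, so that $0<w\le3/2$. Then
\[
E=\sqrt m\left[\frac{(\tau-1)^2(\tau+2)}{\tau^2}+w\tau\right]+\frac{2(m-1)}{\sqrt m}\,r^2.
\]
If $\tau\ge1$ this bracket is at least $w$. If $\tau<1$ it is at least
\[
3(1-\tau)^2+w\tau\ge w-\frac{w^2}{12}\ge\frac78w.
\]
In both cases
\[
E\ge\frac78\sqrt m\,s+\frac{2m+5/8}{\sqrt m}\,r^2\ge2\sqrt{\frac78\Big(2m+\frac58\Big)}\;r\sqrt s>4rs,
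\]
because $\frac78\cdot\frac{37}{8}>4$. So Lemma \ref{crit} applies, whatever the value of $d_0$.

If $p\in\Sigma$, choose interior points $p_j\to p$ and put $R_j=R+d(p,p_j)$. The hypothesis on $\Pi$ holds with $R_j$ in place of $R$, and $\overline{B}_R(p)\subset\overline{B}_{R_j}(p_j)$. Letting $j\to\infty$ completes the proof of Theorem \ref{strict}.

\begin{remark}
For $\kappa\le0$ the argument gives an explicit bound at every interior center. With $\eta$ as in Case 1 and any $L\ge1$,
\[
z\le\frac{Lz^2}{2c}+\frac{c}{2L}\le G+\Big(\frac{L}{4}+\frac{3}{4L}-1\Big)c.
\]
Thus if $L_0=\tn R/\tn d_0\ge3$, then (\ref{bound}) holds with the extra factor $\frac14(L_0+3/L_0)$. This factor blows up as $p$ approaches $\Sigma$. In the limit $c$ vanishes on a flat face through $p$, and our two inequalities say nothing about the area of such a face.
\end{remark}

We end with the proof of Theorem \ref{ex}. For $m=n-1\ge3$ let
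\[
M=\mathbb{S}^2_+(a)\times\mathbb{S}^{m-1}(b),\qquad a^2=\frac1m,\qquad b^2=\frac{m-2}{m},
\]
the product of a closed hemisphere of radius $a$ and a sphere of radius $b$. Then $Ric=mg$ and the boundary is totally geodesic. As metric spaces the two factors have radii $\pi a/2$ and $\pi b$. Hence
\[
R=\pi\sqrt{1-\frac{7}{4m}}\in\Big(\frac\pi2,\pi\Big),\qquad|\Sigma|=2\pi a\,b^{m-1}|\mathbb{S}^{m-1}|.
\]
We use the inequality $\cos t\le e^{-t^2/2}$ for $|t|\le\pi/2$. If $m=3$, then $R-\pi/2>0.45$, so
\[
\sin^3R<e^{-0.3}<\frac34<\frac{4}{3\sqrt3}=\frac{|\Sigma|}{|\mathbb{S}^3|}.
\]
If $m\ge4$, then $R\ge3\pi/4$ and $\sin^mR\le1/4$. On the other hand
\[
\frac{|\mathbb{S}^m|}{|\mathbb{S}^{m-1}|}=\int_{-\pi/2}^{\pi/2}\cos^{m-1}t\,dt\le\sqrt{\frac{2\pi}{m-1}},\qquad b^{m-2}=\Big(1+\frac2{m-2}\Big)^{-\frac{m-2}{2}}\ge\frac1e.
\]
Therefore
\[
\frac{|\Sigma|}{|\mathbb{S}^m|}\ge\frac1e\sqrt{2\pi\cdot\frac{m-1}{m}\cdot\frac{m-2}{m}}\ge\frac1e\sqrt{\frac{3\pi}{4}}>\frac12>\sin^mR.
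\]

\end{document}
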